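\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{Conformally equivariant quantization:\\ A proof by flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duval, Lecomte and Ovsienko on the
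existence and uniqueness of conformally equivariant quantization, in every
dimension $n\geq2$ and every signature. We take the iterated divergence of a
symbol in each flat metric of the conformal structure, and we apply a
differential operator to a power of the volume density of the same metric.
Equating the two results, up to a constant, gives the quantization. The first
construction alone gives uniqueness. The proof covers all non-critical weights
and uses no Casimir operators, invariant theory or tractor calculus.
\end{abstract}

\section{Introduction}

A differential operator determines its principal symbol, but some geometry is
needed to go back from a symbol to an operator. A flat metric is enough: one
replaces $\xi_i$ by $\partial/\partial x^i$ in Cartesian coordinates. A flat
conformal structure has many flat metrics, one for each choice of the point at
infinity, and they give different answers. We show that the dependence on this
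point can itself be used to find the conformally invariant answer.

\subsection{The problem and its earlier solutions}

Let $\cD_{\lambda,\mu}$ be the space of differential operators from
$\lambda$-densities to $\mu$-densities on a conformally flat manifold of
signature $(p,q)$, and let $\cS_\delta$, with $\delta=\mu-\lambda$, be the space
of their symbols. The main theorem of Duval, Lecomte and Ovsienko
\cite[Theorems 3.1, 3.5, 3.6]{DLO} says that exactly one isomorphism of
$\so(p+1,q+1)$-modules $\cS_\delta\to\cD_{\lambda,\mu}$ preserves principal
symbols, provided $\delta$ avoids a set $\Sigma_0$ of positive rational numbers.

Their proof computes and diagonalizes the Casimir operators of both modules.
Eigenvalues may coincide, even for $\delta=0$. To deal with this they use a
family of invariant subspaces, the description of all Euclidean invariant
operators by Weyl's invariant theory, and an earlier theorem which forces
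equivariant maps to be differential operators.

The Casimir method was extended to other geometries and to curved manifolds in
\cite{BM,MR,CSi}, and Radoux \cite{Rad} gave a formula for trace-free symbols.
\v{S}ilhan \cite{Sil} proved existence outside a smaller set of weights. He uses
splitting operators into tractor bundles for trace-free symbols, and then an
induction with the tractor $D$-operator. Michel \cite{Mic} showed that this
smaller set is optimal. He starts from the generic theorem given by the Casimir
method and combines it with the classification of invariant operators on
symbols. The optimal range of weights is therefore known. Our contribution is an
elementary proof of existence and uniqueness in all of that range, in the
conformally flat setting of \cite{DLO}.

\subsection{Quantizing with all flat metrics at once}

The flat metric with point at infinity $y$ is $g_y=\la x-y,x-y\ra^{-2}g$. Its
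Christoffel symbols are linear in $b=(x-y)/\la x-y,x-y\ra$. Let $\cN$ be the
space of $\delta$-densities that depend polynomially on $b$. We consider two maps
\[
\cS_\delta\xrightarrow{\ \Theta\ }\cN\xleftarrow{\ E_\lambda\ }\cD_{\lambda,\mu},
\qquad
\Theta P=\Div_y^kP,\qquad
E_\lambda A=\vol_y^{-\lambda}A(\vol_y^\lambda),
\]
where $k$ is the degree of $P$, and $\Div_y$ and $\vol_y$ are the divergence and
volume density of $g_y$. Both maps are equivariant by construction. A short
calculation shows that $\Theta$ is triangular and $E_\lambda$ is diagonal, and
gives their diagonal entries. The quantization is $E_\lambda^{-1}\Theta$,
normalized. Uniqueness follows from the injectivity of $\Theta$, and it also
takes care of the values of $\lambda$ for which $E_\lambda$ is not invertible.
No equivariance equation has to be solved, and the resonances of \cite{DLO}
need no separate treatment.

Several ingredients come from elsewhere. The space $\cN$ is a real counterpart
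of Shimura's nearly holomorphic functions, and Proposition~\ref{Theta} is
modeled on his expansion of such functions in contracted iterated derivatives
\cite{Shi1,Shi2}. In dimension one, closely related correspondences between
operators and Jacobi-like or almost holomorphic forms appear in \cite{CMZ,NSZ}.
The map $E_\lambda$ is a form of Berezin's covariant symbol \cite{Ber}; see
\cite{PZ} for the use of reproducing kernels to construct invariant bilinear
operators. The dependence of covariant derivatives on a Weyl connection is
studied in \cite{CDS,CSl}. Lemma~\ref{homogeneous} is a version of the locality
result of Lecomte and Ovsienko \cite{LO}, with a direct proof. The principle
that uniqueness lets existence pass to a limit is used by Michel \cite{Mic} for
the parameter $\delta$; we use it for $\lambda$. None of these results is
assumed below, and we know of no earlier proof of the theorem along these lines.

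Section~\ref{tools} introduces the modules and the metrics $g_y$.
Section~\ref{main} states the results. Section~\ref{maps} studies $\Theta$ and
$E_\lambda$, and Section~\ref{proofs} completes the proofs.
Section~\ref{examples} works out the symbols of degree at most two.

\section{Basic definitions and tools}\label{tools}

Let $g=\la\cdot,\cdot\ra$ be the standard metric of signature $(p,q)$ on
$\bbR^n$, with $n=p+q\geq2$. We use it to raise and lower indices, and we write
$x^2=\la x,x\ra$ and $\Delta=\partial^i\partial_i$. Replacing $g$ by $-g$ if
necessary, we assume $p\geq1$. Functions are complex-valued, and
$(a)_j=a(a+1)\cdots(a+j-1)$. Unless stated otherwise, we work on a nonempty
convex open set $U\subset\bbR^n$, for instance $\bbR^n$ itself.

\subsection{Conformal transformations}

The Lie algebra $\fg=\so(p+1,q+1)$ is spanned by the infinitesimal translations,
rotations and homotheties, together with the vector fields
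\[
\bar X_h=x^2h-2\la h,x\ra x,\qquad h\in\bbR^n .
\]
The inversion $\iota(x)=x/x^2$ carries $\bar X_h$ to the constant field $h$. The
word \emph{morphism} will mean a linear map commuting with $\fg$.

The M\"obius transformations are the local diffeomorphisms induced by
$\mathrm{O}(p+1,q+1)$. They normalize $\fg$ and are generated by $\iota$ and the
affine similarities. For each of them there is a nowhere vanishing function
$\omega$ such that
\begin{equation}\label{distance}
(\varphi(x)-\varphi(y))^2=\omega(x)\,\omega(y)\,(x-y)^2,
\qquad \varphi^*g=\omega^2g .
\end{equation}
Indeed, $\omega=1/x^2$ works for $\iota$, a constant works for a similarity, and
the property is stable under composition.

As in \cite{DLO}, a conformally flat manifold is equipped with an atlas whose
transition maps are M\"obius transformations. For $n\geq3$ the conformal class
provides this atlas; for $n=2$ it is part of the data.

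\subsection{Symbols and differential operators}\label{symbols}

The module $\cF_\lambda$ of $\lambda$-densities is $C^\infty(U)$ with the action
$L^\lambda_X=X+\lambda\,\Div X$. The module $\cD_{\lambda,\mu}$ consists of the
differential operators $A:\cF_\lambda\to\cF_\mu$, with the action
$A\mapsto L_X^\mu A-AL_X^\lambda$. It is filtered by the submodules
$\cD^k_{\lambda,\mu}$ of operators of order at most $k$.

We fix $\delta=\mu-\lambda$ and omit it from the notation for symbols. Let $V_k$
be the space of homogeneous polynomials of degree $k$ in
$\xi=(\xi_1,\dots,\xi_n)$. The principal symbol identifies
$\cD^k_{\lambda,\mu}/\cD^{k-1}_{\lambda,\mu}$ with the module
$\cS_k=C^\infty(U)\otimes V_k$ of symmetric tensor densities
$P=P^{i_1\dots i_k}\xi_{i_1}\cdots\xi_{i_k}$ of weight $\delta$, on which $X$
acts by
\[
X^i\partial_i-(\partial_iX^j)\,\xi_j\partial_{\xi_i}+\delta\,\Div X .
\]
Put $\cS=\bigoplus_k\cS_k$ and $\cS^k=\bigoplus_{j\leq k}\cS_j$. For $X\in\fg$
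the matrix $(\partial_iX^j)$ lies in $\so(p,q)\oplus\bbR\,\Id$ at each point.
Hence an endomorphism of $V_k$ that commutes with $\so(p,q)$, applied pointwise,
is a morphism of $\cS_k$.

We use the classical decomposition into $\so(p,q)$-modules
\begin{equation}\label{harmonic}
V_k=\bigoplus_{m+2s=k}V_{m,s},\qquad
V_{m,s}=\mathrm{span}\{(\xi^2)^s\la z,\xi\ra^m : z\in\bbC^n,\ z^2=0\}.
\end{equation}
To recall its proof, make $g$ Euclidean by a complex change of variables. For
the Hermitian product $(v,v')=\overline{v'}(\partial_\xi)v$, the orthogonal
complement of $V_{k,0}$ consists of the polynomials that vanish on the null
cone. It equals $\xi^2V_{k-2}$, because $\xi^2$ is square-free for $n\geq2$, and
(\ref{harmonic}) follows by induction. Thus $\cS$ is the direct sum of the
submodules $\cS_{m,s}=C^\infty(U)\otimes V_{m,s}$.

We also need the following identity, valid for $z^2=0$ and $x^2>0$:
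\begin{equation}\label{Laplace}
\Delta^s\big((x^2)^{-a}\la z,x\ra^m\big)
=4^s(a)_s\,(a-m+1-\tfrac n2)_s\,(x^2)^{-a-s}\la z,x\ra^m .
\end{equation}
For $s=1$ it follows from the Leibniz rule, since $\la z,x\ra^m$ is harmonic and
homogeneous. The general case follows by iteration.

\subsection{The flat metrics $g_y$}

For $y\in\bbR^n$ put $\rho=(x-y)^2$ and, where $\rho\neq0$,
\[
b=\iota(x-y)=\frac{x-y}{\rho},\qquad g_y=\rho^{-2}g,\qquad \vol_y=|\rho|^{-n}.
\]
Then $b^2=1/\rho$. The metric $g_y$ is flat, with $b$ as a Cartesian coordinate
system and $\vol_y$ as volume density. We write $\nabla$, $\Div_y$ and
$\Delta_y$ for its Levi-Civita connection, divergence and Laplacian. These
operators, like $\partial_i$, act in $x$ with $y$ fixed. The derivatives of
$\rho$ and $b$ and the Christoffel symbols of $g_y$ are
\begin{equation}\label{rules}
\partial_i\rho=2b_i\,\rho,\qquad
\partial_ib_j=b^2g_{ij}-2b_ib_j,\qquad
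\Gamma^l_{ij}=-2(b_i\delta^l_j+b_j\delta^l_i-g_{ij}b^l).
\end{equation}
By (\ref{distance}), M\"obius transformations permute these metrics up to
factors \emph{independent of~$x$}:
\begin{equation}\label{permute}
\varphi^*g_{\varphi(y)}=\omega(y)^{-2}g_y .
\end{equation}

\subsection{The module $\cN$}

Let $\cN=C^\infty(U)[b_1,\dots,b_n]$, and let $\cN^k$ be the subspace of
polynomials of degree at most $k$ in $b$. We regard $F\in\cN$ as a function of
$(x,y)$ on the set $\rho\neq0$. Its values where $\rho>0$ already determine the
polynomial, since there $b$ ranges over an open set for each $x$. We treat $F$
as a $\delta$-density in $x$ and as a function in $y$:
\[
(\varphi^*F)(x,y)=|\det\varphi'(x)|^\delta\,F(\varphi(x),\varphi(y)).
\]
Thus $X\in\fg$ acts by
$X^i(x)\partial_{x^i}+X^i(y)\partial_{y^i}+\delta\,\Div X(x)$. Each $\cN^k$ is
stable under this action, because (\ref{distance}) shows that pulling back the
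one-form $b_i\,dx^i=\frac12d_x\log|\rho|$ only adds $\frac12d\log|\omega(x)|$
to it.

\section{Main results}\label{main}

An \emph{equivariant quantization} is a morphism $\cQ:\cS\to\cD_{\lambda,\mu}$
such that, for $P\in\cS_k$, the operator $\cQ(P)$ lies in $\cD^k_{\lambda,\mu}$
and has principal symbol $P$. By induction on the order, such a map is an
isomorphism. On $U$ we assume neither continuity nor locality of $\cQ$. On a
conformally flat manifold, where $\fg$ acts only locally, $\cQ$ is understood to
be defined on local sections and to commute with restriction.

\subsection{Existence and uniqueness}

Define the set of critical weights by
\[
\Sigma_c=\Big\{\frac{j+1}{n},\ \frac{n+2j}{2n}\ :\ j=1,2,3,\dots\Big\}.
\]

\begin{thm}\label{mainthm}
Let $n=p+q\geq2$, and let $\lambda,\mu\in\bbR$ satisfy
$\delta=\mu-\lambda\notin\Sigma_c$. Then there is exactly one equivariant
quantization
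\begin{itemize}
\item[(i)] on each convex open set $U\subset\bbR^n$;
\item[(ii)] on each conformally flat manifold of signature $(p,q)$.
\end{itemize}
In particular, this holds whenever $\lambda=\mu$.
\end{thm}

The proof gives a formula. For $k=m+2s$, put
\begin{align}
c_{m,s}&=(n+k-1-n\delta)_m\,(s+1-n\delta)_s\,(\tfrac n2+m+s-n\delta)_s,
\label{c}\\
e_{m,s}(\lambda)&=(n\lambda)_{m+s}\,(n\lambda+1-\tfrac n2)_s .
\label{e}
\end{align}
Then, for all $P\in\cS_{m,s}$ and all $y$,
\begin{equation}\label{formula}
\cQ(P)\big(\vol_y^\lambda\big)
=\frac{e_{m,s}(\lambda)}{c_{m,s}}\,\big(\Div_y^kP\big)\,\vol_y^\lambda .
\end{equation}
This identity determines $\cQ(P)$ for $\lambda$ outside a discrete set, and the
remaining cases are obtained by continuity in $\lambda$.

\subsection{Critical values of $\delta$}

Every zero of (\ref{c}) has $n\delta\in\{2,3,\dots\}$ or
$n\delta\in\frac n2+\{1,2,\dots\}$. Conversely, $c_{0,j}$ vanishes at
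$n\delta=j+1$ and at $n\delta=\frac n2+j$, for $j\geq1$. Hence
\begin{equation}\label{noncritical}
\delta\notin\Sigma_c\iff c_{m,s}\neq0\ \text{ for all }m,s\geq0 .
\end{equation}

The set $\Sigma_0$ excluded in \cite{DLO} consists of the numbers
\[
\delta_{k,\ell;s,t}=
\frac{(k-\ell+t-s)(k+\ell-2s-2t+n-1)+(s-t)(k+\ell+1)+2(kt-\ell s)}{n(k-\ell)},
\]
indexed by nonnegative integers with $k>\ell$, $2s\leq k$, $2t\leq\ell$ and
$0\leq s-t\leq k-\ell$. Since
\[
\delta_{2j,j;j,0}=\frac{j+1}{n},\qquad \delta_{2j,0;j,0}=\frac{n+2j}{2n},
\]
we have $\Sigma_c\subset\Sigma_0$. So Theorem~\ref{mainthm} contains Theorems
3.1, 3.5 and 3.6 of \cite{DLO}. It also covers weights excluded there, such as
$\delta_{3,0;1,0}=10/9$ for $n=3$. The same method recovers the fact, proved in
\cite{Mic}, that no further weight can be added.

\begin{pro}\label{sharp}
If $\delta\in\Sigma_c$, an equivariant quantization on $U$ either does not exist
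or is not unique.
\end{pro}

\section{Conformally invariant maps}\label{maps}

For $P\in\cS_k$ and $A\in\cD_{\lambda,\mu}$, define
\[
\Theta P=\Div_y^kP=\nabla_{i_1}\cdots\nabla_{i_k}P^{i_1\dots i_k},
\qquad
E_\lambda A=\vol_y^{-\lambda}\,A(\vol_y^\lambda),
\]
where $\nabla$ acts on tensor densities of weight $\delta$. Extend $\Theta$
linearly to $\cS$. Both expressions are $\delta$-densities in $x$ built
naturally from $g_y$, and neither changes when $g_y$ is multiplied by a positive
constant. By (\ref{permute}), $\Theta$ and $E_\lambda$ commute with M\"obius
transformations. Differentiating along local flows, we see that \emph{they are
morphisms}. The next two propositions show that they take values in $\cN$.

We write $\Div^kP=\partial_{i_1}\cdots\partial_{i_k}P^{i_1\dots i_k}$ for the
iterated divergence of $g$ itself. Thus $\Div^k(fv)=v(\partial)f$ for
$f\in C^\infty(U)$ and $v\in V_k$.

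\subsection{The iterated divergence $\Theta$}

\begin{pro}\label{Theta}
Let $P\in\cS_{m,s}$ and $k=m+2s$. Then $\Theta P\in\cN^k$. Its constant term is
$\Div^kP$, and its term of degree $k$ is $(-2)^kc_{m,s}P(x,b)$. In particular,
$\Theta:\cS\to\cN$ is an isomorphism if $\delta\notin\Sigma_c$.
\end{pro}

\begin{proof}
Consider tensor densities whose components are polynomials in $b$ with
coefficients in $C^\infty(U)$. By (\ref{rules}), $\nabla_i$ acts on them as the
sum of two operators. The first differentiates the coefficients. The second is
$C^\infty(U)$-linear and raises the degree in $b$ by one. Hence, for $v\in V_k$,
the expression $\Theta(fv)$ lies in $\cN^k$, its constant term is $\Div^k(fv)$,
and its term of degree $k$ is $f\,\Theta v$.

It remains to compute $\Theta v$ for $v=(\xi^2)^s\la z,\xi\ra^m$ with $z^2=0$,
and we may do so where $\rho>0$. Put $w=n\delta-2s$. As a tensor density, $v$ is
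the symmetrization of
$\rho^w\,(g_y^{-1})^{\otimes s}\otimes z^{\otimes m}\,\vol_y^\delta$. Since
$g_y$ and $\vol_y$ are parallel and the covariant derivatives commute,
\begin{equation}\label{split}
\Theta v=\rho^{-n\delta}\,\Delta_y^s\,\Div_y^m\big(\rho^wz^{\otimes m}\big),
\end{equation}
where $\rho^wz^{\otimes m}$ is now an ordinary tensor field. With
$\beta=\la z,b\ra$, the rules (\ref{rules}) give
\[
\partial_z\rho=2\beta\rho,\qquad \partial_z\beta=-2\beta^2,\qquad
\Div_yz=-2n\beta,\qquad \nabla_zz=-4\beta z .
\]
The Leibniz rule therefore yields, for $1\leq j\leq m$,
\[
\Div_y\big(\rho^w\beta^{m-j}z^{\otimes j}\big)
=\big(2w-2(m-j)-2n-4(j-1)\big)\,\rho^w\beta^{m-j+1}z^{\otimes(j-1)} .
\]
The numerical factor equals $-2(n+k+j-2-n\delta)$. Taking $j=m,\dots,1$ in turn,
we get
\[
\Div_y^m\big(\rho^wz^{\otimes m}\big)
=(-2)^m(n+k-1-n\delta)_m\,(b^2)^{-w}\la z,b\ra^m .
\]
Now $\Delta_y$ is the standard Laplacian in the coordinates $b$. By
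(\ref{Laplace}), $\Delta_y^s$ multiplies this function by
\[
4^s(w)_s\,(w-m+1-\tfrac n2)_s\,(b^2)^{-s}
=4^s(s+1-n\delta)_s\,(\tfrac n2+m+s-n\delta)_s\,(b^2)^{-s},
\]
where we used $(a)_s=(-1)^s(1-a-s)_s$ twice. Since
$\rho^{-n\delta}(b^2)^{-w-s}=(b^2)^s$, equation (\ref{split}) becomes
$\Theta v=(-2)^kc_{m,s}\,v(b)$.

So $\Theta$ is triangular with respect to the degree, and the last assertion
follows from (\ref{harmonic}) and (\ref{noncritical}).
\end{proof}

\subsection{The evaluation map $E_\lambda$}

Every differential operator is uniquely of the form $P(x,\partial)$ with
$P\in\cS$, the coefficients being written on the left.

\begin{pro}\label{E}
For $P\in\cS_{m,s}$ and $k=m+2s$, we have
\[
E_\lambda\big(P(x,\partial)\big)=(-2)^ke_{m,s}(\lambda)\,P(x,b).
\]
In particular, $E_\lambda:\cD_{\lambda,\lambda+\delta}\to\cN$ is an isomorphism
for all $\lambda$ outside the discrete set $\frac1{2n}\mathbb{Z}$.
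\end{pro}

\begin{proof}
The map $E_\lambda$ is $C^\infty(U)$-linear, and it takes values in $\cN$ by
(\ref{rules}). So it suffices to treat $\Delta^s\partial_z^m$, with $z^2=0$,
where $\rho>0$. We have
\[
\partial_z^m\rho^{-n\lambda}=(-2)^m(n\lambda)_m\,\rho^{-n\lambda-m}\la z,x-y\ra^m .
\]
Now apply (\ref{Laplace}) in the variable $x-y$, with $a=n\lambda+m$, and
multiply by $\rho^{n\lambda}$.
\end{proof}

\subsection{Morphisms between symbols}

We now show that the injectivity of $\Theta$ rules out morphisms that lower the
degree. Two elementary lemmas are needed.

\begin{lem}\label{constant}
If every element of a submodule $W\subset\cN$ has zero constant term, then $W=0$.
\end{lem}

\begin{proof}
Fix $a\in U$, and let $X\in\fg$ be the translate of $\bar X_h$ centered at $a$.
Both $X$ and $\Div X$ vanish at $a$, so at $x=a$ the field acts only on $y$. In
the coordinate $b=-\iota(y-a)$ it is the constant field $-h$. The space of
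polynomials $\{F|_{x=a}:F\in W\}$ is therefore stable under all derivatives in
$b$. Its elements vanish at $b=0$, so they vanish identically.
\end{proof}

\begin{lem}\label{homogeneous}
Let $\Phi:\cS_k\to\cF_\delta$ be a linear map that commutes with infinitesimal
translations, rotations and homotheties. Then $\Phi=\Div^k\circ u$ for a
morphism $u:\cS_k\to\cS_k$.
\end{lem}

\begin{proof}
Fix $a\in U$ and let $X_a=(x-a)^i\partial_i$ act on coefficients. Commutation
with the homothety centered at $a$ reads $\Phi\big((X_a-k)P\big)=X_a(\Phi P)$.
So the functional $P\mapsto(\Phi P)(a)$ vanishes on the range of $X_a-k$. This
range contains $(x-a)^\alpha v$ for $|\alpha|<k$ and $v\in V_k$. It also
contains $(x-a)^\alpha H$ for $|\alpha|=k+1$ and $H\in\cS_k$, since
\[
(X_a-k)\Big((x-a)^\alpha\int_0^1H\big(a+t(x-a)\big)\,dt\Big)=(x-a)^\alpha H(x).
\]
By Taylor's formula, $(\Phi P)(a)$ depends only on the derivatives of $P$ of
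order exactly $k$ at $a$. For $|\alpha|=k$ it follows that
$\partial_i\Phi(x^\alpha v)=\Phi(\partial_ix^\alpha\,v)=0$, so $\Phi(x^\alpha v)$
is a constant. Hence
\[
\Phi(fv)=\sum_{|\alpha|=k}\frac{\Phi(x^\alpha v)}{\alpha!}\,\partial^\alpha f
=(uv)(\partial)f=\Div^k(f\,uv)
\]
for a unique endomorphism $u$ of $V_k$. Both $\Phi$ and $\Div^k$ commute with
rotations, so $u$ commutes with $\so(p,q)$ by this uniqueness. By
Section~\ref{symbols}, $u$ is a morphism of $\cS_k$.
\end{proof}

\begin{pro}\label{rigid}
Let $\delta\notin\Sigma_c$. Every morphism $\cS_k\to\cS_\ell$ with $\ell<k$ is
zero. So is every morphism $\cS_k\to\cD^{k-1}_{\lambda,\lambda+\delta}$, for
every $\lambda$.
\end{pro}

\begin{proof}
Let $\Psi:\cS_k\to\cS_\ell$ be a morphism. By Lemma~\ref{homogeneous},
$\Div^\ell\circ\Psi=\Div^k\circ u$ for a morphism $u$ of $\cS_k$. This says that
all values of the morphism $\Theta\circ(\Psi-u):\cS_k\to\cN$ have zero constant
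term. By Lemma~\ref{constant} this morphism is zero. As $\Theta$ is injective,
$\Psi=u$. But $\Psi$ takes values in $\cS_\ell$ and $u$ in $\cS_k$, so $\Psi=0$.

If a morphism $\cS_k\to\cD^{k-1}_{\lambda,\lambda+\delta}$ were nonzero, let
$\ell$ be the highest order of an operator in its image. Composing with the
principal symbol of order $\ell$ would give a nonzero morphism
$\cS_k\to\cS_\ell$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{mainthm}\,(i)}

\emph{Uniqueness.} The difference of two equivariant quantizations maps $\cS_k$
to $\cD^{k-1}_{\lambda,\mu}$, so it vanishes by Proposition~\ref{rigid}.

\medskip\noindent
\emph{Existence.} Keep $\delta$ and $k$ fixed and let $\lambda$ vary. For
$\lambda\notin\frac1{2n}\mathbb{Z}$, define $\cQ_\lambda$ on $\cS_k$ by
\begin{equation}\label{Q}
\cQ_\lambda=\frac{e_{m,s}(\lambda)}{c_{m,s}}\;E_\lambda^{-1}\circ\Theta
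\qquad\text{on }\cS_{m,s},\quad m+2s=k .
\end{equation}
This is a morphism. By Propositions \ref{Theta} and \ref{E}, $\cQ_\lambda(P)$
has order at most $k$ and principal symbol $P$.

It remains to treat $\lambda_0\in\frac1{2n}\mathbb{Z}$. The vector space
underlying $\cD_{\lambda,\lambda+\delta}$ does not depend on $\lambda$, and the
action of $\fg$ on it is affine in $\lambda$. By Proposition~\ref{E},
$\cQ_\lambda$ is a finite linear combination of fixed linear maps, with
coefficients rational in $\lambda$. Let $r\geq0$ be the least integer for which
$R_\lambda=(\lambda-\lambda_0)^r\cQ_\lambda$ is regular at $\lambda_0$. Letting
$\lambda\to\lambda_0$ in the equivariance identity shows that
$R_{\lambda_0}:\cS_k\to\cD^k_{\lambda_0,\lambda_0+\delta}$ is a morphism.

The principal symbol of $R_\lambda(P)$ is $(\lambda-\lambda_0)^rP$. If $r>0$,
then $R_{\lambda_0}$ takes values in $\cD^{k-1}_{\lambda_0,\lambda_0+\delta}$,
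and it is nonzero by the choice of $r$. This contradicts
Proposition~\ref{rigid}. So $r=0$, and $R_{\lambda_0}$ is the required
quantization on $\cS_k$. Formula (\ref{formula}) restates (\ref{Q}), and it
extends to $\lambda_0$ by continuity. \qed

\subsection{Proof of Theorem \ref{mainthm}\,(ii)}

By construction, the coefficients of $\cQ(P)$ are obtained from those of $P$ by
differential operators that do not depend on $U$. Hence $\cQ$ is defined and
equivariant on every open subset of $\bbR^n$, and it commutes with restriction.
Let $\varphi$ be a M\"obius transformation defined on a convex open set $U$.
Since $\varphi$ normalizes $\fg$, the map
$\varphi^*\circ\cQ\circ(\varphi^*)^{-1}$ is an equivariant quantization on $U$.
By (i) it equals $\cQ$. The quantizations defined in the charts of a conformally
flat manifold therefore agree on overlaps, which proves existence. Uniqueness
follows from (i), since convex chart domains form a basis of the topology. \qed

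\subsection{Proof of Proposition \ref{sharp}}

Choose $(m,s)$ with $c_{m,s}=0$ and $k=m+2s$ minimal, and let
$\pi:\cS\to\cS_{m,s}$ be the projection. By Proposition~\ref{Theta}, $\Theta$
maps $\cS^{k-1}$ isomorphically onto $\cN^{k-1}$, and $\Theta\circ\pi$ takes
values in $\cN^{k-1}$. Moreover $\Theta\circ\pi\neq0$, since its constant term is
$\Div^k\circ\pi$. Thus $\Psi=(\Theta|_{\cS^{k-1}})^{-1}\circ\Theta\circ\pi$ is a
nonzero morphism of $\cS$ that lowers the degree. If $\cQ$ is an equivariant
quantization, then $\cQ\circ(\Id+\Psi)$ is a different one. \qed

\section{Quantizing symbols of degree at most two}\label{examples}

We illustrate the construction with a vector field $P$, a trace-free symmetric
tensor $H$ and a pure trace $f\xi^2$, all of weight $\delta$. The rules
(\ref{rules}) give
\begin{align*}
\Theta(P^i\xi_i)&=\partial_iP^i-2c_{1,0}\,P^ib_i,\\
\Theta(H^{ij}\xi_i\xi_j)&=\partial_i\partial_jH^{ij}
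 -4(n+1-n\delta)(\partial_iH^{ij})\,b_j+4c_{2,0}\,H^{ij}b_ib_j,\\
\Theta(f\xi^2)&=\Delta f-4(\tfrac n2+1-n\delta)(\partial^if)\,b_i+4c_{0,1}\,f\,b^2 .
\end{align*}
Since $E_\lambda(1)=1$ and $E_\lambda(\partial_i)=-2n\lambda\,b_i$, formula
(\ref{Q}) yields
\begin{align*}
\cQ(P^i\xi_i)&=P^i\partial_i+\frac{\lambda}{1-\delta}\,(\partial_iP^i),\\[4pt]
\cQ(H^{ij}\xi_i\xi_j)&=H^{ij}\partial_i\partial_j
 +\frac{2(n\lambda+1)}{n+2-n\delta}\,(\partial_iH^{ij})\partial_j\\
&\qquad
 +\frac{n\lambda(n\lambda+1)}{(n+1-n\delta)(n+2-n\delta)}\,
  (\partial_i\partial_jH^{ij}),\\[4pt]
\cQ(f\xi^2)&=f\Delta+\frac{2n\lambda+2-n}{2-n\delta}\,(\partial^if)\partial_i
 +\frac{n\lambda(2n\lambda+2-n)}{(2-n\delta)(n+2-2n\delta)}\,(\Delta f).
\end{align*}
The five poles in $\delta$ are the five exceptional values listed in
\cite[Section 6]{DLO}. For $\lambda=(n-2)/2n$ the last operator reduces to
$f\Delta$, as the conformal invariance of the Yamabe operator requires.

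\end{document}
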